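# A short proof of rate-optimal posterior contraction for sparse PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Zhou (2015) constructed a prior on spiked covariance matrices whose posterior recovers a sparse principal subspace at the minimax rate, without knowledge of the sparsity or the rank. We give a short, self-contained proof of their theorem. It uses no tests, no concentration inequalities for random matrices and no coverings of sets of subspaces. The same argument gives the rate for the whole covariance matrix in the Frobenius norm, allows the rank to grow polynomially, and repairs a step in the original prior concentration bound.

## 1. Introduction

When the number $p$ of variables is large compared with the sample size $n$, the leading sample eigenvectors need not be consistent [Johnstone and Lu (2009)]. Sparse principal component analysis (PCA) restores consistency by assuming that each of the $r$ leading eigenvectors has at most $s$ nonzero coordinates. For $r=O(\log p)$ and $s\le p^{1-c}$, the minimax squared Frobenius risk for the principal subspace is then of order $rs\log p/n$ [Vu and Lei (2013)].

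Gao and Zhou (2015) showed that a posterior distribution can attain this rate adaptively. Their proof first establishes posterior sparsity, contraction in the spectral norm and rank consistency. It then builds a test for the Frobenius loss by splitting the alternative according to support, eigenvalues, distance and position in a net of subspaces. In this paper we prove the same theorem, for the same prior, from three elementary lemmas.

Two observations make this possible. The first is to measure complexity by the number of nonzero *entries* of the loading matrix, rather than its number of nonzero rows. Only $O(rs)$ entries matter, so each can be rounded to polynomial precision at a total cost of $O(rs\log p)$. After this rounding, finitely many Gaussian densities dominate the likelihood pointwise, and Hölder's inequality bounds the posterior directly. The second observation concerns prior mass. The spikes are drawn one at a time, each orthogonal to its predecessors, so an error in one spike forces a correction in the next. We make these corrections along a sparse dual basis of the true spikes, which keeps them from accumulating.

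The general tools have a long history. Sieves and upper brackets are used in this way by Barron, Schervish and Wasserman (1999); see also Zhang (2006). Taking the square root of the posterior numerator in place of testing is due to Walker (2004) and Walker, Lijoi and Prünster (2007). Moments of the inverse likelihood ratio enter the prior mass conditions of Shen and Wasserman (2001), Xing (2008) and Zhang and Gao (2020). Our dual basis comes from the classical choice of a submatrix of maximal volume [Goreinov and Tyrtyshnikov (2001)]. We pass from matrices to subspaces by a standard identity of the kind found in Wedin (1973). All that we need from these sources is proved below.

The closest later work is Han (2017), who obtains a Frobenius rate for the covariance matrix of a sparse factor model under a model selection prior. Like that of Ghosal, Ghosh and van der Vaart (2000), the general theorem behind it is proved with tests and takes prior concentration as a hypothesis. Xie et al. (2018), Ning and Ning (2021), Ohn, Lin and Kim (2023) and Xie (2024) study other priors, mainly under row sparsity. For the prior of Gao and Zhou, we know of no proof other than the original one.

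Section 2 sets up the model, and Section 3 gives the prior and the results. Section 4 discusses consequences and the relation to the original proof. Section 5 contains the complete proof.

## 2. The sparse PCA

We observe $X^n=(X_1,\dots,X_n)$, drawn independently from $N(0,\Sigma)$ on $\mathbb R^p$, where $p\ge2$. For a fixed $K>1$ and integers $r,s\ge1$, the class $\mathcal G(p,s,r)$ consists of the matrices

$$\Sigma=A_0A_0^T+I,\qquad A_0=[\theta_1,\dots,\theta_r],$$

where the spikes $\theta_l$ are pairwise orthogonal and satisfy

$$|\operatorname{supp}(\theta_l)|\le s,\qquad K^{-1}<\|\theta_l\|^2<K .$$

In particular $r\le p$. Let $V_0$ be $A_0$ with its columns normalized. The parameter of interest is the projection $V_0V_0^T$, and the target rate $\varepsilon$ is given by

$$\varepsilon^2=\frac{rs\log p}{n}.$$

### 2.1. Notation

We write $f_\Gamma$ for the joint density of $n$ independent $N(0,\Gamma)$ vectors and $P^n_\Gamma$ for the corresponding expectation. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The relation $\preceq$ is the positive semidefinite order, and $H^+$ is the Moore–Penrose inverse of $H$.

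The letters $C$ and $c$, with or without subscripts, denote positive constants that depend only on $K$ and on the constants $\gamma$ and $m$ introduced below. Since $p\ge2$ and we always assume $n\le p^m$, any fixed polynomial in $n$, $p$, $p^{\gamma/2}$ and $K$ is at most $p^C$.

## 3. The prior and the main results

Fix $\gamma>0$, and put

$$L=\lfloor p^{\gamma/2}\rfloor,\qquad q=p^{-1-\gamma},\qquad a=(2K)^{-1/2},\qquad b=(2K)^{1/2}.$$

The prior $\Pi$ draws $A=[\eta_1,\dots,\eta_L]$, and with it $\Gamma=AA^T+I$, in two stages.

1. Form sets $S_1,\dots,S_L\subset\{1,\dots,p\}$ by including each index in each set independently with probability $q$.
2. For $l=1,\dots,L$ in turn, let
$$E_l=\{x\in\mathbb R^p:\ \operatorname{supp}(x)\subset S_l,\ x\perp\eta_1,\dots,\eta_{l-1}\}.$$
If $E_l=\{0\}$, set $\eta_l=0$. Otherwise give $\eta_l$ a uniform direction in $E_l$ and an independent length uniform on $[a,b]$.

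Let $\xi$ be the number of nonzero columns of $A$, and let $V$ consist of these columns, normalized. By construction, the nonzero eigenvalues of $AA^T$ lie in $[(2K)^{-1},2K]$, so $\|A\|\le b$. We consider only matrices $A$ with this property.

**Remark 3.1.** This is exactly the prior of Gao and Zhou (2015). They draw a vector with the same rotation-invariant law in $\mathbb R^{\dim E_l}$ and map it to $E_l$ by a linear isometry.

The following is their main result, Theorem 3.1 of their paper.

**Theorem 3.1.** *Suppose that $r\le m(s\wedge\log p)$ and $n\le p^m$ for a constant $m>0$. There are constants $M_0,c>0$, depending only on $(\gamma,K,m)$, such that for every $M>M_0$,*

$$\sup_{\Sigma\in\mathcal G(p,s,r)}P_\Sigma^n\,\Pi\big(\|VV^T-V_0V_0^T\|_F>M\varepsilon\mid X^n\big)\le\exp(-cM^2n\varepsilon^2).$$

The original statement also assumes $\varepsilon\to0$, and it does not specify how the exponent depends on $M$. We derive Theorem 3.1 from a bound for the whole covariance matrix.

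**Theorem 3.2.** *Suppose that $r\le p^{\gamma/2}$ and $n\le p^m$. For every $t>0$ with $nt^2\ge C_0\,r(r+s)\log p$,*

$$\sup_{\Sigma\in\mathcal G(p,s,r)}P_\Sigma^n\,\Pi\big(\|\Gamma-\Sigma\|_F>t\mid X^n\big)\le\exp(-c_0nt^2).$$

## 4. Discussion

### 4.1. The covariance matrix and the rank

If $r\le ms$ and $r\le p^{\gamma/2}$, Theorem 3.2 gives the rate $\varepsilon$ for $\|\Gamma-\Sigma\|_F$, and hence for $\|\Gamma-\Sigma\|$. Remark 4.3 of Gao and Zhou gives $\sqrt r\,\varepsilon$ for the Frobenius loss. By (5.3) below, the subspace rate $\varepsilon$ also holds in this larger range of $r$.

Projections of different ranks are at distance at least one. So (5.3) and Theorem 3.2 with $t=1/(4K)$ give $P_\Sigma^n\Pi(\xi\ne r\mid X^n)\le e^{-cn}$ once $n\ge Cr(r+s)\log p$.

Gao and Zhou also state a separate spectral norm result, their Theorem 4.1, without the condition $r\le ms$. When $r/s\to\infty$, our argument gives only the slower rate $\sqrt{r^2\log p/n}$, and we make no claim about that result.

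### 4.2. A remark on the prior

The original prior concentration argument conditions on $S_l=\operatorname{supp}(\theta_l)$ for $l\le r$ and $S_l=\varnothing$ for $l>r$. This conditioning can leave no mass near $\Sigma$. Take the following spikes, padded with zeros:

$$\theta_1=\tfrac12(1,1,1,1)^T,\qquad\theta_2=\tfrac12(1,1,-1,-1)^T,\qquad\theta_3=\tfrac1{\sqrt2}(1,-1,0,0)^T.$$

Almost surely the first four coordinates of $\eta_1$ are nonzero, so restriction to $S_3=\{1,2\}$ maps $E_2$ onto $\mathbb R^2$. Since $\eta_2$ has a density on $E_2$, the restrictions of $\eta_1$ and $\eta_2$ to $S_3$ are almost surely linearly independent. Then $E_3=\{0\}$, so $\xi=2$ and $\|\Gamma-\Sigma\|_F\ge1$.

The positive lower bound in Proposition 5.1 of Gao and Zhou therefore fails as stated. Relabeling the spikes would cure this particular example. Our Lemma 5.2 handles every configuration by adding $r$ common coordinates to the supports. This is the reason for the term $r+s$ in Theorem 3.2.

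## 5. Proofs

Fix $\Sigma\in\mathcal G(p,s,r)$ and assume $n\le p^m$ throughout. For $B=\{\|\Gamma-\Sigma\|_F>t\}$, write

$$\Pi(B\mid X^n)=\frac ND,\qquad N=\int_B\frac{f_\Gamma}{f_\Sigma}\,d\Pi,\qquad D=\int\frac{f_\Gamma}{f_\Sigma}\,d\Pi .$$

Since $N/D\le1$, we have $N/D\le(\sqrt N)^{2/3}(1/D)^{1/3}$. Hölder's inequality gives

$$\big(P_\Sigma^n\,\Pi(B\mid X^n)\big)^3\le\big(P^n_\Sigma\sqrt N\big)^2\,P^n_\Sigma(1/D).\tag{5.1}$$

It remains to bound the two expectations on the right. We first state the three lemmas that do this.

**Lemma 5.1.** *Let $\Gamma\succeq I$.*

(i) $\displaystyle\int\sqrt{f_\Gamma f_\Sigma}\le\exp\Big(-\frac{n\|\Gamma-\Sigma\|_F^2}{4\|\Gamma+\Sigma\|^2}\Big)$.

(ii) *If $\|\Gamma-\Sigma\|_F^2\le1/(2n)$, then $P_\Sigma^n(f_\Sigma/f_\Gamma)\le2$.*

(iii) *If $\Gamma\preceq\Gamma'\preceq\Gamma+\frac2{np}I$, then $f_\Gamma\le e\,f_{\Gamma'}$ everywhere.*

**Lemma 5.2.** *If $r\le L$, the set $U=\{\|\Gamma-\Sigma\|_F^2\le1/(2n)\}$ satisfies $\Pi(U)\ge p^{-C_1r(r+s)}$.*

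**Lemma 5.3.** *If $nt^2\ge C_2\log p$, then $P^n_\Sigma\sqrt N\le3\exp(-c_2nt^2)$.*

Section 5.1 deduces the theorems. Lemmas 5.2, 5.3 and 5.1 are then proved in Sections 5.2, 5.3 and 5.4, respectively.

### 5.1. Proofs of the main results

**Proof of Theorem 3.2.** The Cauchy–Schwarz inequality gives

$$\Pi(U)^2\le D\int_U\frac{f_\Sigma}{f_\Gamma}\,d\Pi .$$

Divide by $D$ and take expectations. By Lemmas 5.1(ii) and 5.2,

$$P^n_\Sigma(1/D)\le\frac2{\Pi(U)}\le2p^{C_1r(r+s)}.\tag{5.2}$$

For $C_0$ large enough, (5.1), (5.2) and Lemma 5.3 yield

$$\big(P_\Sigma^n\,\Pi(B\mid X^n)\big)^3\le18\,p^{C_1r(r+s)}e^{-2c_2nt^2}\le e^{-c_2nt^2}.\qquad\square$$

**Proof of Theorem 3.1.** Put $Q=VV^T$, $Q_0=V_0V_0^T$ and $\Delta=\Gamma-\Sigma=AA^T-A_0A_0^T$. Because $(I-Q_0)A_0=0$ and $A^T(I-Q)=0$,

$$Q-Q_0=(I-Q_0)Q-Q_0(I-Q)=(I-Q_0)\Delta(AA^T)^++(A_0A_0^T)^+\Delta(I-Q).$$

The two pseudoinverses have norms at most $2K$ and $K$, so

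$$\|VV^T-V_0V_0^T\|_F\le3K\|\Gamma-\Sigma\|_F.\tag{5.3}$$

If $r\le p^{\gamma/2}$, apply Theorem 3.2 with $t=M\varepsilon/(3K)$. Since $r(r+s)\le(m+1)rs$, its condition holds whenever $M^2\ge9K^2(m+1)C_0$, and the claim follows.

Otherwise $p^{\gamma/2}<r\le m\log p$, so $p$ is at most a constant $p_0=p_0(\gamma,m)$. Then $\|Q-Q_0\|_F^2\le p_0$ and $\varepsilon^2\ge p_0^{-m}\log2$. The event in the theorem is therefore empty once $M_0$ is large enough. $\square$

### 5.2. The prior concentration of $\Pi$

**Proof of Lemma 5.2.** *Step 1: a sparse dual basis.* Among the $r\times r$ submatrices of $A_0$, let $A_{0,J}$, with row set $J$, have the largest absolute determinant. By Cramer's rule, every entry of $A_0A_{0,J}^{-1}$ is at most one in absolute value. The singular values of $A_0$ exceed $K^{-1/2}$, so

$$\|A_{0,J}^{-1}\|\le\sqrt K\,\|A_0A_{0,J}^{-1}\|\le\sqrt K\,p .$$

Let $W=[w_1,\dots,w_r]$ be the $p\times r$ matrix that equals $(A_{0,J}^{-1})^T$ on the rows in $J$ and is zero elsewhere. Then

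$$A_0^TW=I,\qquad\operatorname{supp}(w_i)\subset J,\qquad\|W\|\le\sqrt K\,p .$$

We condition on the event that $S_l=\operatorname{supp}(\theta_l)\cup J$ for $l\le r$ and $S_l=\varnothing$ for $l>r$. As $q\le1/2$ and $pLq\le1$, this event has probability at least

$$q^{r(r+s)}(1-q)^{pL}\ge e^{-2}q^{r(r+s)}.$$

*Step 2: one spike at a time.* Put $\delta=1/(5Kp^2n)$ and $\tau=\delta/(3Kp^2)$. Call $\eta_l$ *good* if

$$\|\eta_l-\theta_l\|\le\delta\qquad\text{and}\qquad|\theta_j^T\eta_l|\le\sqrt K\,\tau\quad\text{for all }l<j\le r .$$

Let $l\le r$, and suppose that the columns of $Y=[\eta_1,\dots,\eta_{l-1}]$ are good. With $W'=[w_1,\dots,w_{l-1}]$, the two parts of the definition give

$$\|Y^TW'-I\|\le\sqrt p\,\delta\,\|W\|\le\tfrac12,\qquad\|Y^T\theta_l\|\le\sqrt{pK}\,\tau .$$

We may therefore define

$$z=\theta_l-W'(Y^TW')^{-1}Y^T\theta_l ,$$

with $z=\theta_1$ when $l=1$. This vector has three properties.

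- It lies in $E_l$, because $Y^Tz=0$ and $\operatorname{supp}(z)\subset S_l$.
- It satisfies $\|z-\theta_l\|\le2Kp^{3/2}\tau\le\delta-\tau$.
- It is orthogonal to $\theta_j$ for every $j>l$, because $\theta_l,w_1,\dots,w_{l-1}$ are.

Hence $\eta_l$ is good whenever it falls in the ball $\{x\in E_l:\|x-z\|\le\tau\}$. Since $\delta\le1/(5\sqrt K)$, this ball lies in the shell $a\le\|x\|\le b$. In particular $z\neq0$, so $d=\dim E_l$ satisfies $1\le d\le r+s$.

Let $v_d$ be the volume of the unit ball in $\mathbb R^d$. On the shell, the conditional density of $\eta_l$ in $E_l$ is

$$\frac1{(b-a)\,d\,v_d\,\|x\|^{d-1}}\ge\frac1{d\,v_d\,b^d}.$$

So, given any good predecessors, $\eta_l$ is good with probability at least

$$\frac1d\Big(\frac\tau b\Big)^d\ge\Big(\frac\tau{2b}\Big)^{r+s}.$$

*Step 3: conclusion.* If $\eta_1,\dots,\eta_r$ are all good, then

$$\|\Gamma-\Sigma\|_F\le(b+\sqrt K)\sqrt r\,\delta\le\frac3{5n}\le\frac1{\sqrt{2n}} .$$

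Multiplying the probabilities from Steps 1 and 2,

$$\Pi(U)\ge e^{-2}\Big(\frac{q\tau}{2b}\Big)^{r(r+s)}\ge p^{-C_1r(r+s)}.\qquad\square$$

### 5.3. Bounding the numerator

**Proof of Lemma 5.3.** For an integer $k\ge1$, let $\mathcal F$ be the event that $A$ has at most $k$ nonzero entries. Outside $\mathcal F$, some $k$ of the $pL$ inclusion indicators equal one. Therefore

$$\Pi(\mathcal F^c)\le\binom{pL}kq^k\le p^{-\gamma k/2}.$$

Round each entry of $A$ down to a multiple of $h=1/(2bnp^2L)$, and partition $B\cap\mathcal F$ into cells according to the result. A rounded matrix has at most $k$ nonzero entries, and each entry has at most $2b/h+2$ possible values. So the number of cells is at most

$$\big(pL(2b/h+2)\big)^k\le p^{C_3k}.$$

Choose a member $A_j$ of each nonempty cell, and put

$$\Gamma_j=A_jA_j^T+I,\qquad\Gamma_j'=\Gamma_j+\tfrac1{np}I .$$

Every $A$ in the $j$th cell satisfies $\|\Gamma-\Gamma_j\|\le2b\|A-A_j\|\le2bhpL=1/(np)$. Thus $\Gamma\preceq\Gamma_j'\preceq\Gamma+\frac2{np}I$, and Lemma 5.1(iii) gives

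$$N\le\int_{\mathcal F^c}\frac{f_\Gamma}{f_\Sigma}\,d\Pi+e\sum_j\frac{f_{\Gamma_j'}}{f_\Sigma}.$$

The first term has expectation $\Pi(\mathcal F^c)$. Subadditivity of the square root and Jensen's inequality now give

$$P^n_\Sigma\sqrt N\le\Pi(\mathcal F^c)^{1/2}+\sqrt e\,\sum_j\int\sqrt{f_{\Gamma'_j}f_\Sigma}.$$

Take $C_2\ge6$, so that $nt^2\ge4$ and $t\ge2/n$. Since $\Gamma_j\in B$, we have $\|\Gamma_j'-\Sigma\|_F\ge t-1/n\ge t/2$. Also $\|\Gamma_j'+\Sigma\|\le3K+3\le6K$. By Lemma 5.1(i),

$$P^n_\Sigma\sqrt N\le p^{-\gamma k/4}+\sqrt e\,p^{C_3k}\exp\Big(-\frac{nt^2}{576K^2}\Big).$$

Finally, choose $k=\lfloor\kappa nt^2/\log p\rfloor$ with $\kappa=1/(1152K^2C_3)$, and take $C_2\ge1/\kappa$. Then $k\ge1$ and $\kappa nt^2/2\le k\log p\le\kappa nt^2$. The last bound is thus at most $3\exp(-c_2nt^2)$, with $c_2=\min\{\gamma\kappa/8,\ 1/(1152K^2)\}$. $\square$

### 5.4. Gaussian calculations

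**Proof of Lemma 5.1.** The quantities in (i) and (ii) are unchanged by a linear change of variables that turns $\Sigma$ into $I$ and $\Gamma$ into $\operatorname{diag}(\lambda_1,\dots,\lambda_p)$. Put

$$\alpha_i=\frac{\lambda_i-1}{\lambda_i+1},\qquad\beta_i=1-\frac1{\lambda_i}.$$

One-dimensional Gaussian integration gives

$$\int\sqrt{f_\Gamma f_\Sigma}=\prod_i(1-\alpha_i^2)^{n/4},\qquad P^n_\Sigma\frac{f_\Sigma}{f_\Gamma}=\prod_i(1-\beta_i^2)^{-n/2},$$

the second formula being valid when all $|\beta_i|<1$.

In the original coordinates, with $\Delta=\Gamma-\Sigma$, the $\alpha_i$ are the eigenvalues of $(\Gamma+\Sigma)^{-1}\Delta$ and the $\beta_i$ are those of $\Gamma^{-1}\Delta$. For positive definite $H$, the squared eigenvalues of $H^{-1}\Delta$ sum to $\|H^{-1/2}\Delta H^{-1/2}\|_F^2$. Hence

$$\sum_i\alpha_i^2\ge\frac{\|\Delta\|_F^2}{\|\Gamma+\Sigma\|^2},\qquad\sum_i\beta_i^2\le\|\Delta\|_F^2 .$$

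Part (i) follows from $1-x\le e^{-x}$. Part (ii) follows from $\prod_i(1-\beta_i^2)^n\ge1-n\sum_i\beta_i^2\ge1/2$.

For (iii), we have $\Gamma'^{-1}\preceq\Gamma^{-1}$ and $\Gamma'\preceq(1+\frac2{np})\Gamma$. Therefore

$$\frac{f_\Gamma}{f_{\Gamma'}}\le\Big(\frac{\det\Gamma'}{\det\Gamma}\Big)^{n/2}\le\Big(1+\frac2{np}\Big)^{np/2}\le e.\qquad\square$$
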